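\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}

\begin{document}
\begin{titlepage}
\begin{center}

{\LARGE On the fluctuations of proper time that can\\[2mm]
reproduce the law of exponential decay}

\vspace{1cm}
Claude. Autonomous unpublished manuscript
\vspace{1cm}

\begin{abstract}
\noindent
Can identical particles have one and the same proper lifetime, and decay
at different moments only because their local time fluctuates? Can a
single fluctuation law serve for different unstable systems? We give a
sharp answer for stationary random clocks and for lifetimes filling an
interval $[a,b]$. An ergodic clock reproducing all the exponential laws
exists if and only if $b\le 2a$. In that range we construct one
explicitly, with the smallest possible mean rate, $1+\ln(b/a)$. For
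$b>2a$ the only solution is a clock whose rate is drawn once and never
changes, and this conclusion is stable under small deviations from
exponential decay.
\end{abstract}

\end{center}
\end{titlepage}

\parskip 0.2cm

Two muons prepared in the same way do not decay together. Gasperini
\cite{1} has proposed that they nevertheless live for the same proper
time, and that the spread we observe is due to microscopic fluctuations in
the flow of time at their positions\footnote{Oscillations of the proper
time of a particle at rest had been studied, for other purposes, in
\cite{2}.}. The fluctuation law is to be fixed by requiring that the
average number of survivors decrease exponentially. That requirement is
stated in \cite{1} for one species, and is not solved. However, if the
fluctuations belong to time itself, the same law must work for every
unstable system to which the mechanism applies. The purpose of this Essay
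is to find out when this can happen.

The answer is short. Lifetimes spanning a factor of two? Possible, and
exactly so. Any wider span? Only if the rate of each clock never changes.

Let us first fix the terms. By a \emph{clock} we mean a random,
nondecreasing, right-continuous function $S:\RR\to\RR$, with $S(0)=0$,
giving the proper time at a point as a function of the laboratory time.
Probabilities describe the distribution over positions. We assume that no
epoch is privileged: the law of $t\mapsto S(s+t)-S(s)$ does not depend on
$s$. We assume nothing about continuity, moments or correlations. A
particle of proper lifetime $\tau$, born at time $s$, lives for the
laboratory time
\begin{equation}
T_\tau(s)=\inf\{t\ge0:\ S(s+t)-S(s)\ge\tau\},
\qquad T_\tau\equiv T_\tau(0).
\end{equation}
We identify the proper lifetime with the observed mean
lifetime\footnote{A universal factor between the two can be absorbed into
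$S$. Any other relation would bring a new time scale into the mechanism.}.
The requirement of \cite{1}, imposed on a range $0<a\le b<\infty$ of
lifetimes, is then
\begin{equation}
\PP(T_\tau>t)=\PP\big(S(t)<\tau\big)=e^{-t/\tau}
\qquad\hbox{for all } t\ge0,\ \ a\le\tau\le b .
\label{law}
\end{equation}

There is always a trivial solution, the \emph{frozen} clock
\begin{equation}
S(t)=t/\xi,\qquad \PP(\xi>x)=e^{-x}.
\label{frozen}
\end{equation}
It gives $T_\tau(s)=\xi\tau$ for every $s$. Each point thus has its own
rate for ever, and experiments repeated at that point show a step function
instead of an exponential\footnote{That predetermined exponential
lifetimes look memoryless is elementary; see e.g.\ Proposition 9.1 of
\cite{3}.}. One would want instead an \emph{ergodic} clock, for which
repetition at one point reproduces the ensemble, or better a \emph{mixing}
one, whose increments at distant epochs become independent. We shall prove
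three statements.

\begin{itemize}
\item[\textbf{1 -}] If $b\le2a$, there is a mixing clock satisfying
(\ref{law}). Its mean rate is $\EE S(1)=1+\ln(b/a)$, and no solution of
(\ref{law}) has a smaller one.

\item[\textbf{2 -}] If $b>2a$, every clock satisfying (\ref{law}) is
almost surely of the frozen form (\ref{frozen}). In particular, none is
ergodic.

\item[\textbf{3 -}] If $b>2a$, then for every $\eps>0$ and $R>0$ there is
a $\delta>0$ with the following property. Whenever a clock satisfies
\begin{equation}
\big|\PP(T_\tau>t)-e^{-t/\tau}\big|\le\delta
\qquad\hbox{for } 0\le t\le1/\delta,\ \ a\le\tau\le b,
\label{approx}
\end{equation}
we have, with probability at least $1-\eps$,
\begin{equation}
\left|\frac{T_\tau(s)}{\tau}-\frac{T_a}{a}\right|\le\eps
\qquad\hbox{for all } |s|\le R,\ \ a\le\tau\le b .
\label{near}
\end{equation}
\end{itemize}

Failure on reaching a threshold is a classical subject in the theory of
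shock and wear models \cite{4}. The result closest to statement {\bf 2}
that we know is due to Vervaat \cite{5}: a process with stationary
increments and locally bounded variation, whose whole law is self-similar
with exponent one, is a straight line of random slope (see also \cite{6}
on the marginals of self-similar processes). There, scaling is assumed at
all scales. Here it is assumed only for one-time distributions and on a
bounded range of levels, and the conclusion depends on the width of that
range.

\bigskip
Let us begin with statement {\bf 1}, and with its easy half. By
stationarity and monotonicity $\EE S(t)=mt$, where $m=\EE S(1)\le\infty$.
Hence (\ref{law}) gives
\begin{equation}
mt=\int_0^\infty\PP\big(S(t)\ge v\big)\,dv\ \ge\
a\,(1-e^{-t/a})+\int_a^b(1-e^{-t/v})\,dv .
\label{mean}
\end{equation}
Dividing by $t$ and letting $t\to0$, we obtain $m\ge1+\ln(b/a)$.

To attain this bound we choose units with $a=1$, so that $1\le b\le2$. Our
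clock will stand still for a time $w_i$, jump by an amount $d_i\in[1,b]$,
stand still for a time $w_{i+1}$, and so on. No particle survives two
jumps, so only consecutive pauses matter. For two such pauses, of lengths
$w$ and $w'$, the instants $s$ of the first for which $s+t$ falls in the
second form a set of length
\[
\chi(w,w';t)=(w+w'-t)_+-(w-t)_+-(w'-t)_+ .
\]
The construction rests on a pair $(V,V')$ of positive random variables,
with symmetric joint law and marginal density $g$, such that
\begin{equation}
\EE\,\chi(V,V';t)=te^{-t},
\qquad
I(w)\equiv\int_1^2 g(w/y)\,\frac{dy}{y^3}\ \le\ \frac9{10}\,e^{-w}.
\label{pair}
\end{equation}

Such a pair can be written down. Its law is the sum of a diagonal part,
$V=V'=z/2$ with $z$ of density $\sigma(z)$, and of a part with planar
density $\rho(v+v')$, where
\begin{align*}
\sigma(z)&=(z-2)e^{-z}+(z+2)e^{-2z},\\
\rho(z)&=7e^{-2z}+8e^{-4z}
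 -\frac34\int_2^4\lambda^2e^{-\lambda z}\,d\lambda .
\end{align*}
Both functions are nonnegative. Indeed, $e^{2z}\sigma(z)$ and its first
derivative vanish at $z=0$, and its second derivative is $ze^z$. Also,
bounding the convex function $\lambda\mapsto e^{-\lambda z}$ by its chord
on $[2,4]$ gives $\rho(z)\ge\frac32e^{-2z}-\frac12e^{-4z}$. The two parts
have masses $1/4$ and $3/4$, so their sum is a probability.

Now $\chi(z/2,z/2;t)=(z-t)_+-(z-2t)_+$, and $\sigma=\Psi''$ with
$\Psi(t)=te^{-t}+\frac14(3+t)e^{-2t}$. The diagonal part therefore
contributes to $\EE\chi$ the amount
\[
\Psi(t)-\Psi(2t)=te^{-t}-\tfrac74te^{-2t}-\tfrac12te^{-4t}
+\tfrac34(e^{-2t}-e^{-4t}).
\]
A planar density $\lambda^2e^{-\lambda(v+v')}$ contributes
$te^{-\lambda t}$. The planar part thus cancels everything here except
$te^{-t}$, which proves the identity in (\ref{pair}).

The marginal density is
\begin{align*}
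g(v)&=(4v-\tfrac12)e^{-2v}+(4v+6)e^{-4v}
 -\frac34\int_2^4\lambda e^{-\lambda v}d\lambda\\
&\le(4v-\tfrac12)e^{-2v}+\tfrac32e^{-4v},
\end{align*}
where we used $e^{-\lambda v}\ge e^{-4v}[1+(4-\lambda)v]$. Put
$y=2/(1+x)$ in $I(w)$, and integrate by parts the term containing the
factor $w$. We find
\begin{align*}
e^wI(w)&\le\frac14\int_0^1(1+x)\Big\{\big[2(1+x)w-\tfrac12\big]e^{-xw}
 +\tfrac32e^{-w}\Big\}dx\\
&=\frac12-\frac{23}{16}e^{-w}+\frac78\int_0^1(1+x)e^{-xw}dx\\
&\le\frac12+\frac78\int_0^1(1+x)(e^{-xw}-e^{-w})\,dx
\ \le\ \frac12+\frac{21}{16}\int_0^1(e^{-xw}-e^{-w})\,dx .
\end{align*}
The last step is Chebyshev's inequality for an increasing and a decreasing
factor. Simpson's rule overestimates the remaining integral, since the
fourth derivative of the integrand is nonnegative. It gives the bound
$(1+4e^{-w/2}-5e^{-w})/6\le3/10$. Thus $e^wI(w)\le143/160<9/10$, and
(\ref{pair}) is proved.

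We can now assemble the clock. Set
\[
q(w)=e^{-w}-\int_1^b g(w/y)\,\frac{dy}{y^3}.
\]
Then $q(w)\ge e^{-w}/10$ by (\ref{pair}), and $\int_0^\infty q\,dw=1/b$.
Define the law of a triple $(w,d,w')$ as the sum of two parts. In the
first, of mass $1-1/b$, the jump $d$ has density $y^{-2}$ on $1\le y<b$,
and $(w,w')=(dV,dV')$ with $(V,V')$ independent of $d$. In the second, of
mass $1/b$, we take $d=b$, and $w,w'$ independent with density $bq$.

By the definition of $q$, both $w$ and $w'$ have density $e^{-w}$. We can
therefore chain these triples into a stationary sequence
$(w_i,d_i)_{i\in\mathbb Z}$, drawing $(d_i,w_{i+1})$ from its conditional
law given $w_i$. The resulting staircase is made stationary in laboratory
time in the usual way, by placing the origin uniformly in a pause selected
with a bias proportional to its length. Probabilities are then expected
lengths within a typical pause, divided by $\EE w=1$.

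A particle with $1\le\tau\le b$ is alive at age $t$ in just two cases: the
clock is still in the same pause, or it is in the next one and the
intervening jump was smaller than $\tau$. Since $\chi$ is homogeneous of
degree one,
\begin{align*}
\PP(T_\tau>t)&=\EE(w-t)_+
 +\int_1^\tau\frac{dy}{y^2}\;y\,\EE\chi(V,V';t/y)\\
&=e^{-t}+\int_1^\tau\frac{t}{y^2}\,e^{-t/y}dy=e^{-t/\tau}.
\end{align*}
This is (\ref{law}). The mean rate is $\EE d/\EE w=\ln b+1$.

Finally, the clock starts afresh after every jump of size $b$, and each
pause ends in such a jump with conditional probability $q(w)e^w\ge1/10$.
The cycles have finite mean length. Those consisting of a single pause
give the law of this length a nonzero absolutely continuous component. A
regenerative process with these two properties converges in total
variation to its stationary version, whatever its initial cycle
(\cite{7}, Ch.~VI). Conditioning on the past affects only the initial
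cycle, so the clock is mixing. This proves statement {\bf 1}.

Independent copies of this clock, placed in the cells of a randomly
translated spatial lattice, realize the proposal of \cite{1} in the
laboratory frame. Particles in different cells decay independently, and
the spatial average of the number of survivors is exactly exponential for
all the lifetimes in $[a,b]$.

\bigskip
Let us turn to the wider ranges. The proof of statements {\bf 2} and
{\bf 3} takes four steps. We first translate the decay curves into moments
of the laboratory time spent in consecutive intervals of proper time. The
next two steps establish an inequality obeyed by such moments for any
clock. The last shows that, beyond a factor of two, exponential decay
leaves this inequality no room for fluctuations.

\noindent\textbf{(i)} \emph{From decay curves to moments.}
Suppose for now that $S(\pm\infty)=\pm\infty$, and let
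$\theta(u)=\inf\{t:S(t)\ge u\}$. Then $\theta(u)\le s$ if and only if
$u\le S(s)$, and $T_v(s)=\theta(S(s)+v)-s$. Fix $h>0$. Given $u$, call
\emph{cell $i$} the set of times $s$ with $u+(i-1)h\le S(s)<u+ih$. Its
duration is
\[
X_i(u)=\theta(u+ih)-\theta(u+(i-1)h).
\]
For a nonnegative function $F$ of the sequence $X=(X_i)$ define
\[
\la F\ra=\EE\int du\ \mathbf 1\{0<\theta(u)\le1\}\,F(X(u)).
\]
This is an integral with respect to a measure, possibly of infinite
mass\footnote{It is the Palm measure of the clock. The passage to the
inverse function and the mass-transport rule used here are standard
\cite{8,9}.}.

We use the following rule. If $\mu$ is a random measure on pairs of
laboratory times, built from the clock covariantly under time
translations, then
\[
\EE\mu\big((0,1]\times\RR\big)=\EE\mu\big(\RR\times(0,1]\big).
\]
To see this, cut the first strip into unit squares and translate each one
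along the diagonal into the second strip. Apply the rule to the image of
$F(X(u+h))\,du$ under $u\mapsto(\theta(u),\theta(u+h))$. It shows that
$\la\cdot\ra$ is invariant under the shift $X_i\to X_{i+1}$.

Next, for an integer $p\ge3$, write
\[
W_i^j=X_{i+1}+\dots+X_{i+j},\qquad M_j=\la(W_0^j)^p\ra,\qquad M_0=0 .
\]
We have
\begin{align*}
X_1(u)&=\int ds\ \mathbf 1\{u\le S(s)<u+h\},\\
W_0^j(u)^p&=p\int ds\ \mathbf 1\{u\le S(s)<u+jh\}\,
 \big[\theta(u+jh)-s\big]^{p-1}.
\end{align*}
The rule, applied to the pairs $(\theta(u),s)$, replaces the restriction
$0<\theta(u)\le1$ by $0<s\le1$. Putting $v=S(s)-u$ in the first formula
and $v=u+jh-S(s)$ in the second, we get
\begin{equation}
\la X_1F\ra=\int_0^h\EE\,F(X(-v))\,dv,
\qquad
M_j=p\int_0^{jh}\EE\,T_v^{\,p-1}\,dv .
\label{palm}
\end{equation}
In the next two steps we use only that the $X_i$ are nonnegative, that
$\la\cdot\ra$ is shift invariant, and that the $M_j$ are finite.

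\noindent\textbf{(ii)} \emph{A measure of fluctuation.}
For $A,B\ge0$ let
\begin{equation}
\psi_p(A,B)=\frac{A^p+B^p}2-\Big(\frac{A+B}2\Big)^p
\ \ge\ \frac14\max(A,B)^{p-2}(A-B)^2 .
\label{psi}
\end{equation}
The inequality is an equality for $p=2$. It follows for larger integers
because, for $0\le x\le1$,
\[
\psi_{p+1}(1,x)-\psi_p(1,x)
=\frac{1-x}2\Big[\Big(\frac{1+x}2\Big)^p-x^p\Big]\ge0 .
\]
Fix an integer $n\ge3$ and define
\begin{equation}
D=\sum_{j=n}^{n+3}\big(M_j-2^{-p}M_{2j}\big)
 =\sum_{j=n}^{n+3}\big\la\psi_p(W^j_{-j},W^j_0)\big\ra\ \ge0 .
\label{D}
\end{equation}
This number compares blocks of about $n$ cells, but it also controls the
individual cells. Let $W=W_0^n$, and let $\Omega_r$ be the largest
difference between two of the $X_i$ with $|i|\le r$. We claim that, for
every integer $r\ge1$ and every $0<\beta<1$,
\begin{equation}
\big\la W^{p-2}\min(W,\Omega_r)^2\big\ra\le C\,\beta^{-p}D ,
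\label{control}
\end{equation}
where $C$ depends on $n,r,\beta$, but not on $p$ or on the clock.

Put $c=(1-\beta)/[4(r+1)]$, $N=(r+1)n$ and $\nu=\min(W,\Omega_r)$. It is
enough to show that, for any sequence with $\nu>0$, one of the pairs
$(A,B)=(W^j_{i-j},W^j_i)$ with $n\le j\le n+3$ and $|i|\le N$ satisfies
\[
\max(A,B)\ge\beta W\qquad\hbox{and}\qquad|A-B|\ge c\nu .
\]
Summing (\ref{psi}) over these pairs then gives (\ref{control}) with
$C=4(2N+1)/c^2$.

Suppose that there is no such pair, and let $|i|\le r+1$. Start from the
block $W_0^n$ and move, through $|i|$ adjacent blocks of length $n$, to
$W^n_{-in}$. Lengthen this block to $W^{n+1}_{-in}$. Then move, through
$|i|$ adjacent blocks of length $n+1$, to $W_i^{n+1}$. As long as the
current block is at least $\beta W$, each move loses less than $cW$. There
are at most $2(r+1)$ moves, so the block never falls below $\beta W$.
Hence $W_i^j\ge\beta W$ for $|i|\le r+1$ and $j\ge n+1$.

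By our supposition, the differences $\Delta_i^j=W_i^j-W_{i-j}^j$ then obey
$|\Delta_i^j|<c\nu$ for $|i|\le r+1$ and $n+1\le j\le n+3$. But, writing
each $\Delta_i^j$ as a second difference of the partial sums of $X$, one
checks that
\[
2(X_{i+1}-X_i)=\Delta_i^{n+3}+\Delta_i^{n+1}
 -\Delta_{i+1}^{n+2}-\Delta_{i-1}^{n+2}.
\]
Thus $|X_{i+1}-X_i|<2c\nu$ for $|i|\le r$, and
$\Omega_r<4rc\nu<\nu\le\Omega_r$. This contradiction proves
(\ref{control}).

\noindent\textbf{(iii)} \emph{The inequality.}
We now show that, for every $n\ge3$, there is an integer $p\ge3$,
depending only on $n$, such that
\begin{equation}
(n-2)M_{n-1}-(n-1)M_{n-2}\ \ge\ f\,n^{-p}M_n-\frac D8 ,
\label{main}
\end{equation}
where $f=(n-2)(n-1)^p-(n-1)(n-2)^p>0$.

The left-hand side equals $\sum_{j=1}^{n-2}j\,(M_{j+1}-2M_j+M_{j-1})$. By
shift invariance, $M_{j+1}-2M_j+M_{j-1}$ is the sum of
$\la X_{i_1}\cdots X_{i_p}\ra$ over all the words $(i_1,\dots,i_p)$ in the
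letters $1,\dots,j+1$ that contain both $1$ and $j+1$. The left-hand side
is therefore a sum of such monomials with positive coefficients. Setting
$X\equiv1$ shows that the coefficients add up to $f$. It remains to bound
each monomial from below.

Choose $\beta<1$ with $\beta^2n>n-1$, and put
\[
Y_i=\min\Big(X_i,\frac{W_i^n}{\beta n}\Big),
\qquad Z_0=W^{p-2}\min(W,\Omega_{2n})^2 .
\]
Let $Z_i$ be $Z_0$ shifted by $i$ cells. Let $x_+$ and $x_-$ be the
largest and the smallest of $X_1,\dots,X_{2n}$, and let
$\omega=x_+-x_-$. For $0\le i\le n$ we have
$Z_i\ge(W_i^n)^{p-2}\min(W_i^n,\omega)^2$.

For nonnegative numbers $y_1,\dots,y_p$, with maximum $y_+$ and minimum
$y_-$,
\begin{equation}
\prod_l y_l\ \ge\ \frac1p\sum_l y_l^p-p^2\,y_+^{p-2}(y_+-y_-)^2 .
\label{amgm}
\end{equation}
Indeed, normalize $y_+=1$, write $y_l=1-e_l$, and use
$\prod(1-e_l)\ge1-\sum e_l$ together with
$(1-e_l)^p\le1-pe_l+p^2e_l^2$. We apply (\ref{amgm}) to $y_l=Y_{i_l}$,
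with $1\le i_l\le n$. Here $y_+\le W_i^n/(\beta n)$ for some
$1\le i\le n$, and $y_+-y_-\le\min(y_+,\omega/\beta)$, because any two of
$Y_1,\dots,Y_n$ differ by at most $\omega/\beta$. Since $X_i\ge Y_i$,
\begin{equation}
\prod_lX_{i_l}\ \ge\ \frac1p\sum_lY_{i_l}^p
 -p^2\beta^{-p}n^{2-p}\sum_{i=1}^nZ_i .
\label{mono}
\end{equation}
We also have
\begin{equation}
\frac1n\sum_{i=1}^nY_i^p\ \ge\ \Big(\frac Wn\Big)^p
 -\frac{n^{2-p}}{(1-\beta)^2}\,Z_0 .
\label{trunc}
\end{equation}
If $Y_i=X_i$ for all $1\le i\le n$, this follows from Jensen's inequality.
Otherwise some $X_i$ exceeds $W_i^n/(\beta n)\ge x_-/\beta$. Then
$\omega\ge(1-\beta)x_+\ge(1-\beta)W/n$, and the right-hand side of
(\ref{trunc}) is not positive.

Integrate (\ref{mono}) and (\ref{trunc}). All the $\la Y_i^p\ra$ are
equal, and $\la Z_i\ra\le C\beta^{-p}D$ by (\ref{control}). Therefore
\[
\la X_{i_1}\cdots X_{i_p}\ra\ \ge\ n^{-p}M_n-C'p^2(\beta^2n)^{-p}D ,
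\]
with $C'$ independent of $p$. As $f\le n(n-1)^p$, the total error in the
sum of monomials is at most $C'np^2[(n-1)/(\beta^2n)]^p\,D$. For large $p$
this is at most $D/8$, which proves (\ref{main}).

\noindent\textbf{(iv)} \emph{Comparison with the exponential law.}
Let $b>2a$, and let $0<\eps\le1$ and $R$ be given. Choose $K\ge1$ with
$e^{-1/K}-e^{-K}\ge1-\eps/4$. Then choose $n$ so large that
\[
n\ge\frac{12K}{\eps},\qquad \frac{2n+6}{n-2}\le\frac ba ,
\]
and put $h=a/(n-2)$. The second condition is where the factor of two
enters: it ensures that all the $M_j$ in (\ref{D}) and (\ref{main}) have
$a\le jh\le b$. Take $p$ from step (iii), and an integer
$r\ge2KnR/a+b/h+n+3$. The constants implied by $O(\cdot)$ below depend on
these choices, but not on $\delta$ or on the clock.

Consider a clock satisfying (\ref{approx}), with $\delta\le1$. To cut off
the unobserved tails, add to it jumps of size $b$ at the points of an
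independent, uniformly translated lattice of spacing
$\Lambda=\delta^{-1/p}$. The new clock is unbounded in both directions,
and all its $M_j$ are finite. For $\tau\le b$ its lifetimes
$\widetilde T_\tau$ satisfy
$\PP(\widetilde T_\tau>t)=(1-t/\Lambda)_+\PP(T_\tau>t)$. Hence, uniformly
for $a\le\tau\le b$,
\[
\EE\,\widetilde T_\tau^{\,p-1}
=(p-1)!\,\tau^{p-1}+O(\Lambda^{-1}+\delta\Lambda^{p-1})
=(p-1)!\,\tau^{p-1}+O(\delta^{1/p}).
\]
We apply steps (i)--(iii) to the new clock. By (\ref{palm}),
\begin{equation}
M_j=\kappa j^p+\gamma+O(\delta^{1/p}),\qquad n-2\le j\le2n+6 .
\label{moments}
\end{equation}
Here $\kappa=(p-1)!\,h^p$, and the single number
$\gamma=M_{n-2}-\kappa(n-2)^p$ contains all our ignorance about lifetimes
shorter than $a$. When (\ref{moments}) is inserted in (\ref{D}) and
(\ref{main}), the terms in $\kappa$ cancel, and we are left with
\[
D=4(1-2^{-p})\gamma+O(\delta^{1/p}),
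\qquad
(1+fn^{-p})\,\gamma\le\frac D8+O(\delta^{1/p}).
\]
Since $D\ge0$, these give $D/4\le D/8+O(\delta^{1/p})$, that is,
\begin{equation}
D=O(\delta^{1/p}).
\label{small}
\end{equation}

We must still return to ordinary probabilities. By (\ref{palm}),
$h^{-1}\la X_1\,\cdot\,\ra$ is the probability law of the cells $X(-v)$,
with $v$ uniform in $[0,h)$ and independent of the clock. For these cells
the origin lies in cell $1$, and $W\ge\widetilde T_a$ because $nh-v>a$.
Put $\zeta=a/(Kn^2)$. On the event $\{W\ge a/K,\ \Omega_r>\zeta\}$ we have
\[
X_1\le W\le(K/a)^{p-3}\zeta^{-2}\,W^{p-2}\min(W,\Omega_r)^2 .
\]
By (\ref{control}) and (\ref{small}), this event has probability
$O(\delta^{1/p})$. So, by the choice of $K$, for small $\delta$ the
following three facts hold together with probability at least $1-\eps$:
\[
a/K<\widetilde T_a\le aK,\qquad \Omega_r\le\zeta,\qquad
\hbox{no added jump lies in }[-R,\,R+b(K+1)] .
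\]

When they hold, $\zeta\le W/n^2$. Every cell with $|i|\le r$ then lasts
$W/n$ up to a relative error $1/n$, and in particular lasts at least
$a/(2Kn)$. The life of a particle of proper lifetime $\tau$ contains at
least $\tau/h-2$ whole cells and meets at most $\tau/h+2$. If it is born
at $|s|\le R$, with $a\le\tau\le b$, all these cells have $|i|\le r$ by the
choice of $r$. As $\tau/h\ge n-2$ and $n\ge12$, it follows that
\[
\left|\frac{\widetilde T_\tau(s)}{\tau}-\frac W{nh}\right|
\le\frac4n\,\frac W{nh}.
\]
Taking $s=0$ and $\tau=a$ shows that $W/(nh)\le3K/2$. Hence
\[
\left|\frac{\widetilde T_\tau(s)}{\tau}-\frac{\widetilde T_a}{a}\right|
\le\frac{12K}{n}\le\eps .
\]
All these lives are at most $b(K+1)$ long, so they meet no added jump, and
$\widetilde T_\tau(s)=T_\tau(s)$. This proves statement {\bf 3}.

Statement {\bf 2} follows at once. If (\ref{law}) holds exactly, then
(\ref{near}) holds for all $\eps$ and $R$. Almost surely, therefore,
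$T_\tau(s)=\xi\tau$ for all $s$ and all $\tau\in[a,b]$, where $\xi=T_a/a$
is exponential with unit mean. This says that $S(s+t)-S(s)=t/\xi$ for all
$s$ and all $a\xi<t<b\xi$. Subtracting two such relations gives the same
formula for all small $t$, and adding gives it for all $t$. We have
recovered (\ref{frozen}).

\bigskip
One might accept the frozen clock, and hope that different particles
always sample different points. If the rate of time is a scalar field,
moving particles close this way out. Suppose that the proper time along an
inertial world-line of four-velocity $U$ is $\int\phi(x+sU)\,ds$, where
$\phi\ge0$ is a jointly measurable random field whose law is invariant
under space-time translations. Suppose also that (\ref{law}) holds, with
$b>2a$ and with $t$ the ordinary Minkowski proper time, for four linearly
independent velocities.

By statement {\bf 2} and Fubini's theorem, for each of these velocities
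the equality $\phi(sU)=\phi(0)$ holds almost surely for almost every $s$.
By translation invariance, the vectors $x$ with
$\PP(\phi(x)=\phi(0))=1$ form a group. A subgroup of $\RR$ of full measure
is all of $\RR$, so this group contains four independent lines, and is all
of $\RR^4$. Thus, in a given realization, time runs at the same rate along
any prescribed countable family of inertial world-lines. Identical
particles then live equally long wherever they are, and we are back to the
step law that the fluctuations were meant to remove.

Let us finally be clear about the scope of these results. Quantum decay is
not exactly exponential at very short and very long times \cite{10,11}.
Statement {\bf 3} allows for such deviations when they are small in
absolute value. Moreover, survival probabilities are monotone in both $t$
and $\tau$, so (\ref{approx}) can be checked on a finite grid of times and
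lifetimes. The tolerance $\delta$ given by the proof is very small, and we
do not claim that existing measurements reach it.

A dense range of lifetimes is natural if the mechanism is to cover
unstable quantum states in general, as suggested in \cite{1}, since the
decay rate of an excited atom can be tuned continuously. For a sparse list
of widely separated lifetimes we have not decided whether an ergodic clock
exists. The argument of (\ref{mean}) still applies, however, and for two
species it gives
\[
mt\ge\tau_1(1-e^{-t/\tau_1})+(\tau_2-\tau_1)(1-e^{-t/\tau_2}),
\qquad\tau_1<\tau_2 .
\]
For the charged pion and the muon ($\tau_1\simeq26$ ns,
$\tau_2\simeq2.2\ \mu$s), the choice $t=\tau_1$ already requires $m>1.6$.
If their proper lifetimes equal their mean lifetimes, their common proper
time cannot agree with laboratory time even on average. Nothing proved
here concerns clocks described by noncommuting operators, or proper
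lifetimes related nonlinearly to the observed ones.

To conclude, a stationary fluctuation of time can turn a sharp proper
lifetime into an exact exponential law, and it can do so for a whole
interval of lifetimes at once. The widest such interval is $[a,2a]$. For
any wider one, the decay curves alone force the flow of time at each point
to be uniform.

\section*{Data Availability Statement}

This work is purely analytical and produced no data.

\end{document}
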